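\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumitem}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Rk}[Thm]{Remark}

\newcommand{\dto}{U_{v}^{>}(\widehat{\mathfrak{D}}(2,1;\theta))}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BN}{\mathbb{N}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\uk}{\underline{k}}
\newcommand{\hP}{\widehat{P}}
\newcommand{\sk}{\mathrm{sk}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ASym}{ASym}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sign}

\begin{document}

\title[A local proof of a shuffle algebra realization]
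{A local proof of the shuffle algebra realization of\\
quantum affine superalgebra $U_{v}(\widehat{\mathfrak{D}}(2,1;\theta))$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feigin and Hu \cite{FH19} identified the positive part of
$U_{v}(\widehat{\mathfrak{D}}(2,1;\theta))$ with a shuffle algebra, for every
simple root system. We give a short self-contained proof under the same
hypotheses, without root vectors, PBW bases, specialization maps or pairings.
After completion at a point, the theorem comes down to three rewriting rules and
a lemma on the ideal generated by two polynomials in one variable.
\end{abstract}

\maketitle

\section{Introduction}

A shuffle algebra realization describes the positive part of a quantum affine
algebra as a space of rational functions, in which the Serre relations are
reflected by vanishing conditions called wheel conditions. The construction goes
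back to Feigin and Odesskii \cite{FO01} and to Enriquez \cite{Enr00}. For simple
Lie algebras the realization was established by Negu\c{t} and Tsymbaliuk
\cite{NT24}.

For Lie superalgebras the answer depends on the simple root system. Tsymbaliuk
\cite{Tsy18,Tsy19} treated type $A$ by means of PBW bases and specialization
maps, and Feigin and Hu \cite{FH19} adapted this method to
$\mathfrak{D}(2,1;\theta)$. For each of two Cartan matrices, their argument needs
commutation relations among the root vectors of seven positive roots, formulas
for the specializations of ordered monomials, and a divisibility check for each
pair of roots. Representative cases are written out in \cite{FH19}. A second
method shows that the Serre relations are dual to the wheel conditions under a
pairing, see \cite{Neg22}. Negu\c{t} and Tsymbaliuk \cite{NT26} recently combined
it with the combinatorics of shrubs to treat the orthosymplectic superalgebras,
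which meet the family $\mathfrak{D}(2,1;\theta)$ in $\mathfrak{osp}(4|2)$.

In this paper we give a different proof of the main result of Feigin and Hu
\cite[Theorems 3.2 and 3.3]{FH19}: if none of $v,v^{\theta},v^{\theta+1}$ is a
root of unity, then for every simple root system the algebra $\dto$ is isomorphic
to the corresponding shuffle algebra $\Omega$, see Theorem \ref{main}. Injectivity
and surjectivity are obtained together, for all root systems at once, and only
textbook commutative algebra is assumed. The other results of \cite{FH19}, on PBW
bases and on $\widehat{\mathfrak{sl}}(2|1)$ at roots of unity, are neither used nor
reproved.

Here is the idea. In each degree, the map $\dto\to\Omega$ is a map of finitely
generated modules over a ring of symmetric Laurent polynomials, so it can be
studied one point at a time. Near a point everything is governed by a quiver glued
from oriented triangles $c\to a\to b\to c$, and the triangles are the wheels.
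Suppose that there is one triangle, with one variable at each vertex. The Serre
relation eliminates the product $bca$. The remaining products reduce to $cab$ and
$abc$, and their images $y_c-y_b$ and $y_a-y_c$ generate the wheel ideal. The
general case follows the same pattern. Each $c$ can be moved either before or
after all the $a$'s and $b$'s of its triangle (Proposition \ref{span}). So the
completed algebra is a quotient of the skew-symmetric part of a tensor product of
ideals with two generators. This skew-symmetric part maps isomorphically to the
completed shuffle algebra (Proposition \ref{tensor}), and the theorem follows.

The reduction to a point is not new. Negu\c{t} \cite{Neg22} describes shuffle
algebras of arbitrary quivers by conditions attached to points, and gives the
relation dual to an oriented triangle as an example. Completed wheel ideals and
the spectral quiver, in the coordinates used below, appear for simple Lie algebras
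in \cite[Subsections 2.4 and 2.5]{CSX26}. The same device relates Hecke algebras
to quiver Hecke algebras \cite{BK09}. The basis in Lemma \ref{det} is the one
behind Sylvester's resultant matrix; see \cite{CMSS25} for related determinantal
equations. What we add is the solution of the local problem, Theorem \ref{local},
and the observation that it applies to $\mathfrak{D}(2,1;\theta)$, Lemma
\ref{admissible}.

Section \ref{Q} solves the local problem and does not mention quantum groups.
Section \ref{D} recalls the algebras $\dto$ and $\Omega$ and deduces the
isomorphism.

\section{shuffle realization for quivers glued from triangles}\label{Q}

If a finite group of permutations $W$ acts on a complex vector space $N$, we write
$\ASym=\frac{1}{|W|}\sum_{g\in W}\sgn(g)g$ and denote by $N^{\sk}=\ASym(N)$ the
space of skew-symmetric vectors. We let $\BN=\{0,1,2,\dots\}$.

\subsection{Admissible quivers}

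Let $Q$ be a quiver, possibly infinite, without loops and with at most one arrow
joining any two vertices, regardless of direction. A \emph{triangle} is an
oriented cycle of length $3$. We assume that every arrow lies in exactly one
triangle.

A \emph{marking} of $Q$ names the vertices of each triangle $t$ as
$c_t\to a_t\to b_t\to c_t$. We call $c_t$ the \emph{apex} of $t$. To a vertex $c$
which is an apex we attach two \emph{slots} $c^-$ and $c^+$. To any other vertex
$\xi$ we attach a single slot $\xi^-=\xi^+$. The slots will be the positions
allowed for a vertex in an ordered product.

\begin{Def}
The quiver $Q$ is admissible if it has a marking and a total order on the set of
slots such that:
\begin{enumerate}[label={\rm(A\arabic*)},leftmargin=*]
\item the maps $t\mapsto b_t$ and $t\mapsto c_t$ are injective;
\item $c_t^-<a_t^-\leqslant a_t^+<b_t^-\leqslant b_t^+<c_t^+$ for every triangle
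$t$;
\item every nonempty finite set $V$ of vertices contains a vertex which differs
from $a_t$ and $b_t$ for all $t$ with $c_t\in V$.
\end{enumerate}
\end{Def}

For the rest of this section $Q$ is admissible, and the marking and the order are
fixed.

\begin{Lem}\label{slots}
\begin{enumerate}[leftmargin=*]
\item If $\xi\to\eta$ and a slot of $\eta$ is smaller than $\xi^-$, then
$\xi=b_t$ for a unique $t$, and that slot is $c_t^-$.
\item The only neighbors of $c_t$ with a slot between $c_t^-$ and $c_t^+$ are
$a_t$ and $b_t$.
\end{enumerate}
\end{Lem}

\begin{proof}
For (1), apply (A2) to the triangle containing the arrow; uniqueness is (A1). For
(2), any other neighbor lies together with $c_t$ in a triangle $t'\neq t$. By (A1)
the vertex $c_t$ is $a_{t'}$ or $b_{t'}$, and we apply (A2) to $t'$.
\end{proof}

\subsection{The module $N$ and a spanning set}\label{N}

Let $X$ be a finite set of \emph{letters} with a map $r\mapsto\bar r$ to the
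vertices of $Q$. Denote the fiber over $\xi$ by $X_\xi$, and put
\[
W=\prod_{\xi}\fS(X_\xi),\qquad P=\BC[y_r]_{r\in X},\qquad
\hP=\BC[[y_r]]_{r\in X}.
\]
An \emph{ordering} $w=r_1\cdots r_n$ lists every letter once. Define
\[
\ell_{rs}=\begin{cases}y_r-y_s&\text{if }\bar s\to\bar r,\\
1&\text{otherwise,}\end{cases}
\qquad\qquad \ell_w=\prod_{i<j}\ell_{r_ir_j}.
\]
Let $N$ be a $\hP$-module with a compatible action of $W$, generated by elements
$\la w\ra$ indexed by the orderings, with $g\la w\ra=\la gw\ra$ for $g\in W$. We
assume the following, where dots stand for unchanged letters.
\begin{enumerate}[label=(N\arabic*),leftmargin=*]
\item $\ell_{sr}\la\cdots rs\cdots\ra=\ell_{rs}\la\cdots sr\cdots\ra$.
\item If $\bar r,\bar s,\bar u$ are the three vertices of a triangle, then
$\la\cdots rsu\cdots\ra$ is a $\hP$-linear combination of the five other elements
obtained by permuting $r,s,u$.
\item There is a $\hP$-linear map $\psi\colon N\to\hP$ with
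$\psi\la w\ra=\ell_w$.
\end{enumerate}

A \emph{placement} $\delta$ assigns to each letter $r$ a slot of $\bar r$. Listing
the letters in increasing order of their slots gives an element
$\la\delta\ra\in N$. By (N1), it does not depend on the order of the letters
within a slot.

\begin{Prop}\label{span}
We have $N^{\sk}=\sum_{\delta}\ASym(\hP\la\delta\ra)$.
\end{Prop}

\begin{proof}
A \emph{word} is a finite sequence of vertices. To the word
$\bw=\bar r_1\cdots\bar r_n$ of an ordering $w$ we attach the space
$(\bw)=\ASym(\hP\la w\ra)$. It is well defined, since two orderings with the same
word differ by an element of $W$, and $N^{\sk}$ is the sum of these spaces. We
claim that for all vertices $\xi,\eta$ and all $(a,b,c)=(a_t,b_t,c_t)$,
\begin{align}
(\cdots\xi\eta\cdots)&\subset(\cdots\eta\xi\cdots)
 \quad\text{unless }\xi\to\eta,\tag{R1}\\
(\cdots bcc\cdots)&\subset(\cdots cbc\cdots),\tag{R2}\\
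(\cdots bca\cdots)&\subset(\cdots abc\cdots)+(\cdots cab\cdots).\tag{R3}
\end{align}
Rule (R1) is immediate from (N1). Rule (R3) follows from (N2), because (R1) turns
$bac$ into $abc$, and both $acb$ and $cba$ into $cab$. For (R2), let $s,r,r'$ be
the letters over $b,c,c$. Write $f\in\hP$ as
\[
f=f_0+(y_r-y_s)f_1+(y_{r'}-y_s)f_2,
\]
with $f_0$ independent of $y_r$ and $y_{r'}$. By (N1) we have
$\la\cdots srr'\cdots\ra=\la\cdots sr'r\cdots\ra$ and
\[
f\la\cdots srr'\cdots\ra=f_0\la\cdots srr'\cdots\ra
+f_1\la\cdots rsr'\cdots\ra+f_2\la\cdots r'sr\cdots\ra.
\]
The first term on the right is fixed by the transposition of $r$ and $r'$, so
$\ASym$ kills it. This proves (R2).

Call a word \emph{normal} if slots can be chosen for its terms in a weakly
increasing way. It remains to show that the three rules rewrite every word into
normal words. By induction on the length, it suffices to treat $\xi\bw$ with $\bw$
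normal; fix the slots of the terms of $\bw$. Use (R1) to move $\xi$ to the right,
towards the slot $\xi^-$. By Lemma \ref{slots}(1) this succeeds, unless $\xi=b_t$
and it meets a nonempty slot $c_t^-$. In that case write $(a,b,c)=(a_t,b_t,c_t)$,
and use (R2) to move $b$ past all but the last $c$ of this slot. We obtain
\[
\bw_1\,bc\,\bw_2\,\bw_3,
\]
where $\bw_2$ consists of the terms in the slots strictly between $c^-$ and $b^-$.
In particular $\bw_2$ contains neither $b$ nor $c$. By Lemma \ref{slots}, rule (R1)
lets $b$ pass any term of $\bw_2$ to the right. It also lets $c$ pass any term of
$\bw_2$ to the left, and any term other than $a$ to the right.

Now push the pair $bc$ through $\bw_2$, applying (R3) whenever it meets an $a$.
In the summand $abc$ we keep pushing. In the summand $cab$ we send $c$ back to the
left and $b$ on to the right, which gives the normal word
$\bw_1\,c\,\bw_2\,b\,\bw_3$. At the end we are left with
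$\bw_1\bw_2\,bc\,\bw_3$, where $b$ is in the slot $b^-$. Since $\bw_3$ contains no
$a$, Lemma \ref{slots}(2) and (R1) let $c$ move on to the slot $c^+$. The result
is normal.
\end{proof}

\subsection{The wheel ideal $J$}

Let $J\subset P$ be the ideal of polynomials which vanish on the subspace
$\{y_r=y_s=y_u\}$ whenever $\bar r,\bar s,\bar u$ are the three vertices of a
triangle. We begin with a lemma which describes a single triangle.

Let $S$ be a polynomial ring over $\BC$ in finitely many variables $y_r$, and let
$Y,Y'$ be disjoint sets of indices, possibly empty. Put
\[
A=\prod_{s\in Y}(y_s-z),\qquad B=\prod_{u\in Y'}(z-y_u),\qquad
\rho=\prod_{s\in Y,\,u\in Y'}(y_s-y_u),
\]
and let $K=(A,B)\subset S[z]$. Let $g_0,g_1,\dots$ be the sequence
\[
B,\ zB,\ \dots,\ z^{|Y|-1}B,\ A,\ zA,\ z^2A,\ \dots
\]
Fix $k\geqslant1$. For $L=\{l_1<\dots<l_k\}\subset\BN$ put
$D_L=\det(g_{l_i}(z_j))_{1\leqslant i,j\leqslant k}$.

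\begin{Lem}\label{det}
\begin{enumerate}[leftmargin=*]
\item The $g_l$ form an $S$-basis of $K$. If the $y_r$ are given complex values
with $\rho\neq0$, then the $g_l$ become a basis of $\BC[z]$.
\item The $D_L$ form an $S$-basis of the module of polynomials
$f\in S[z_1,\dots,z_k]$ which are skew-symmetric in the $z_j$ and vanish on
$\{z_1=y_s=y_u\}$ for all $s\in Y$, $u\in Y'$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) The leading coefficient of $A$ is $\pm1$. By division with remainder, every
element of $K$ has the form $fA+f'B$ with $\deg_z f'<|Y|$. This form is unique
because $A$ and $B$ are coprime. The same argument applies at a point where
$\rho\neq0$, and there $(A,B)=\BC[z]$.

(2) Each $D_L$ has the stated properties, since every $g_l$ vanishes at
$z=y_s=y_u$. Over the fraction field of $S$, the ideal $K$ becomes the unit ideal.
So by (1), any $f$ as in the statement is uniquely a sum $\sum f_LD_L$ with $f_L$
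in this field. As $S$ is factorial, it suffices to show that the $f_L$ lie in the
local ring $O=S_{(\pi)}$ for every irreducible $\pi\in S$. By (1) and
multilinearity, it is enough to write $f$ as an $O$-linear combination of
determinants $\det(h_i(z_j))$ with all $h_i\in KO[z]$.

For any three elements of a commutative ring we have
$(h,h'')(h',h'')\subset(hh',h'')$. Hence
\[
K\supset\prod_{s\in Y,\,u\in Y'}(z-y_s,\ z-y_u).
\]
If $\pi\nmid\rho$, then every factor becomes the unit ideal in $O[z]$, and there is
nothing to prove. Otherwise we may take $\pi=y_s-y_u$. All other factors then
become the unit ideal, so $KO[z]$ contains $\pi$ and $z-y_s$. Expand
\[
f=\sum_L f'_L\det\big((z_j-y_s)^{l_i}\big)_{1\leqslant i,j\leqslant k},
\qquad f'_L\in S.
\]
The terms with $l_1>0$ already have the required form. Setting $z_1=y_s$ kills
them and leaves
$\sum_{l_1=0}f'_L\det((z_j-y_s)^{l_i})_{2\leqslant i,j\leqslant k}$. By assumption
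this is zero modulo $\pi$, while the determinants in it are linearly independent
over $S/(\pi)$. So $\pi$ divides $f'_L$ whenever $l_1=0$. Moving this factor into
the first row replaces the polynomial $1$ by $\pi\in KO[z]$, as required.
\end{proof}

We return to $Q$. For a letter $r$ with $\bar r=c_t$ put
\[
A_r=\prod_{\bar s=a_t}(y_s-y_r),\qquad B_r=\prod_{\bar u=b_t}(y_r-y_u).
\]
If $\bar r$ is not an apex, put $A_r=B_r=1$. Let $K_r=(A_r,B_r)\subset P$ and
\[
T=\bigotimes_{r\in X}K_r,
\]
where the tensor product is over $P$. The group $W$ acts on $T$ by permuting both
the variables and the factors, and the multiplication map $\mu\colon T\to P$ is
equivariant.

\begin{Prop}\label{tensor}
The map $\mu$ restricts to a bijection $T^{\sk}\to J^{\sk}$.
\end{Prop}

\begin{proof}
We use induction on $|X|$. If $X$ is empty, both sides are $\BC$. Otherwise apply
(A3) to the image of $X$ and let $\xi$ be the resulting vertex. Denote the
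variables over $\xi$ by $z_1,\dots,z_k$. Let $S,W',J',T',\mu'$ be the analogues of
$P,W,J,T,\mu$ for $X'=X\setminus X_\xi$, so that $P=S[z_1,\dots,z_k]$ and
$W=W'\times\fS_k$. We use Lemma \ref{det} with $Y=X_{a_t}$, $Y'=X_{b_t}$ if
$\xi=c_t$, and with $Y=Y'=\varnothing$ if $\xi$ is not an apex. Note that $W'$
fixes every $g_l$.

By the choice of $\xi$, the polynomials $A_r,B_r$ with $r\in X'$ do not involve
the $z_j$. Hence $T=T'\otimes_SK\otimes_S\dots\otimes_SK$, with $k$ factors $K$.
By Lemma \ref{det}(1),
\begin{equation}\label{Tsk}
T^{\sk}=\bigoplus_L(T')^{\sk}\otimes g_L,\qquad
g_L=\sum_{\sigma\in\fS_k}\sgn(\sigma)\,
g_{l_{\sigma(1)}}\otimes\dots\otimes g_{l_{\sigma(k)}}.
\end{equation}

Again by the choice of $\xi$, the conditions defining $J$ which involve the $z_j$
are, up to $\fS_k$, those of Lemma \ref{det}(2). So every $f\in J^{\sk}$ is
uniquely a sum $\sum f_LD_L$ with $f_L\in S$, and the $f_L$ are skew-symmetric
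under $W'$. Let $\Pi$ be one of the subspaces defining $J'$. Then $\rho$ is not
identically zero on $\Pi$: either $\rho=1$, or $\xi=c_t$ and the arrow $a_t\to b_t$
lies in no triangle other than $t$. At the points of $\Pi$ with $\rho\neq0$, the
$D_L$ remain linearly independent by Lemma \ref{det}(1). Thus all $f_L$ vanish on
a dense subset of $\Pi$, and hence on $\Pi$. This shows that $f_L\in J'$.
Conversely $J'D_L\subset J$, so
\begin{equation}\label{Jsk}
J^{\sk}=\bigoplus_L(J')^{\sk}D_L.
\end{equation}
Since $\mu(\tau\otimes g_L)=\mu'(\tau)D_L$, the claim follows from \eqref{Tsk},
\eqref{Jsk} and the induction hypothesis.
\end{proof}

\subsection{Isomorphism between $N^{\sk}$ and $(J\hP)^{\sk}$}

\begin{Thm}\label{local}
If $Q$ is admissible and $N$ satisfies {\rm(N1)--(N3)}, then $\psi$ restricts to
a bijection $N^{\sk}\to(J\hP)^{\sk}$.
\end{Thm}

\begin{proof}
For a placement $\delta$, let $\tau_\delta\in T$ be the tensor whose factor at $r$
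is $B_r$ if $\delta(r)=\bar r^-$, and $A_r$ otherwise. Since $A_r$ and $B_r$ are
coprime, the relations between these two generators of $K_r$ are generated by
$A_r\cdot B_r=B_r\cdot A_r$. Therefore $T$ is the $P$-module with generators
$\tau_\delta$ and defining relations
\begin{equation}\label{koszul}
A_r\tau_\delta=B_r\tau_{\delta'},
\end{equation}
where $\delta'$ is obtained from $\delta$ by moving one letter $r$ from a slot
$c_t^-$ to $c_t^+$.

The elements $\la\delta\ra$ satisfy \eqref{koszul} as well. Indeed, repeated use of
(N1) gives
\[
\Big(\prod_s\ell_{sr}\Big)\la\delta\ra=\Big(\prod_s\ell_{rs}\Big)\la\delta'\ra,
\]
where $s$ runs over the letters placed strictly between $c_t^-$ and $c_t^+$. By
(A2) and Lemma \ref{slots}(2), the two products are $A_r$ and $B_r$. So
$\tau_\delta\mapsto\la\delta\ra$ defines an equivariant $\hP$-linear map
$\iota\colon\hP\otimes_PT\to N$.

The nontrivial factors of $\psi\la\delta\ra$ come from arrows pointing from a
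later letter to an earlier one. By (A2), a letter $r$ in $c_t^-$ contributes $B_r$,
a letter $r$ in $c_t^+$ contributes $A_r$, and there are no other factors. Thus
$\psi\iota=\mu$, and we have maps
\[
(\hP\otimes_PT)^{\sk}\xrightarrow{\ \iota\ }N^{\sk}\xrightarrow{\ \psi\ }\hP.
\]
The first is surjective by Proposition \ref{span}. The composite is a bijection
onto $(J\hP)^{\sk}$ by Proposition \ref{tensor}, because $\mu$ and $W$ preserve
degrees, and the completions of the finitely generated graded modules $T$ and $J$
are the products of their graded components. The theorem follows.
\end{proof}

\section{shuffle realization of $\dto$}\label{D}

\subsection{Drinfeld realization}

Fix $\theta,\hbar\in\BC$, and write $v^u=\exp(u\hbar)$ and
$[u]_v=\frac{v^u-v^{-u}}{v-v^{-1}}$. As in \cite{FH19}, we assume that
\begin{equation}\label{generic}
\text{none of }v,\ v^\theta,\ v^{\theta+1}\text{ is a root of unity.}
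\end{equation}
One simple root system of $\mathfrak{D}(2,1;\theta)$ consists of three odd roots.
Each of the other three has a single odd root, and they are represented by one
Cartan matrix with $\theta$ arbitrary, see \cite[Subsection 3.3]{FH19}. The
symmetrized Cartan matrices $(d_{ij})$ are
\[
\text{(I)}\quad
\begin{pmatrix}0&1&\theta\\1&0&-\theta-1\\\theta&-\theta-1&0\end{pmatrix},
\qquad\qquad
\text{(II)}\quad
\begin{pmatrix}2&-1&0\\-1&0&-\theta\\0&-\theta&2\theta\end{pmatrix}.
\]
We call $i\in\{1,2,3\}$ a \emph{color}. It is odd if $d_{ii}=0$ and even otherwise.
Put $q_{ij}=v^{-d_{ij}}$. If $d_{ij}\neq0$, then $q_{ij}$ is not a root of unity,
and in particular $[d_{ij}]_v\neq0$. A \emph{Serre triple} is a permutation of
$(1,2,3)$ in case (I), and of $(1,1,2)$ or $(3,3,2)$ in case (II). For a Serre
triple $(i,j,k)$, the numbers $d_{ij},d_{jk},d_{ki}$ are nonzero and
$q_{ij}q_{jk}q_{ki}=1$. Define
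\[
\zeta_{ij}(x,y)=\begin{cases}x-q_{ij}y&\text{if }d_{ij}\neq0,\\
1&\text{if }d_{ij}=0,\end{cases}
\qquad
\kappa_{ij}=\begin{cases}-1&\text{if $i=j$, or $|i-j|=1$ in case (II),}\\
1&\text{otherwise.}\end{cases}
\]

The superalgebra $U=\dto$, see \cite{HSTY08,FH19}, is generated over $\BC$ by
elements $e_{i,k}$, $k\in\BZ$, of the same parity as $i$. In terms of
$e_i(x)=\sum_ke_{i,k}x^{-k}$, its quadratic relations are
\begin{equation}\label{quad}
\zeta_{ji}(y,x)\,e_i(x)e_j(y)=\kappa_{ij}\,\zeta_{ij}(x,y)\,e_j(y)e_i(x).
\end{equation}
With $[e,e']_u=ee'-(-1)^{|e||e'|}u\,e'e$, the remaining relations are
\begin{align*}
\text{(I)}\quad&[\theta]_v[[e_{1,k},e_{2,l}]_{v^{-1}},e_{3,m}]_v
=[[e_{1,k},e_{3,m}]_{v^{-\theta}},e_{2,l}]_{v^\theta},\\
\text{(II)}\quad&\Sym_{k,l}\,[e_{i,k},[e_{i,l},e_{2,m}]_{q_{i2}}]_{q_{i2}^{-1}}=0,
\qquad i=1,3.
\end{align*}
Expand the brackets, using $v^{\mp1}[\theta]_v+v^{\pm\theta}=[\theta+1]_v$ in case
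(I) and $[d_{ii}]_v=-(q_{i2}+q_{i2}^{-1})[d_{i2}]_v$ in case (II). Both relations
then say that for every Serre triple $(i_1,i_2,i_3)$,
\begin{equation}\label{serre}
\sum_{\sigma\in\fS_3}\chi(\sigma)\,[d_{i_{\sigma(1)}i_{\sigma(3)}}]_v\,
e_{i_{\sigma(1)}}(x_{\sigma(1)})\,e_{i_{\sigma(2)}}(x_{\sigma(2)})\,
e_{i_{\sigma(3)}}(x_{\sigma(3)})=0,
\end{equation}
where $\chi=\sgn$ in case (I) and $\chi=1$ in case (II). For
$\uk=(k_1,k_2,k_3)\in\BN^3$, let $U_{\uk}$ be the span of the products containing
$k_i$ generators of color $i$ for each $i$.

\subsection{Shuffle algebra $\Omega$}

Given $\uk$, let $X=\{(i,m)\mid1\leqslant i\leqslant3,\ 1\leqslant m\leqslant k_i\}$,
ordered lexicographically. The letter $(i,m)$ has color $i$. Put
\[
R=\BC[x_r^{\pm1}]_{r\in X},\qquad G=\fS_{k_1}\times\fS_{k_2}\times\fS_{k_3}.
\]
For letters $r,s$ of colors $i,j$, we write $d_{rs},q_{rs},\kappa_{rs}$ for
$d_{ij},q_{ij},\kappa_{ij}$, and $\zeta_{rs}$ for $\zeta_{ij}(x_r,x_s)$. A
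\emph{wheel} is a subvariety
\[
\{\zeta_{rs}=\zeta_{su}=\zeta_{ur}=0\}\subset(\BC^\times)^X,
\]
where $r,s,u$ are distinct letters whose colors form a Serre triple. It is
irreducible, with ideal $(\zeta_{rs},\zeta_{su})$. Up to the action of $G$, the
wheels are
\begin{align*}
\text{(I)}\quad&x_{1,1}=v^{-1}x_{2,1}=v^{\theta}x_{3,1},
&&x_{1,1}=vx_{2,1}=v^{-\theta}x_{3,1},\\
\text{(II)}\quad&x_{1,1}=v^{2}x_{1,2}=vx_{2,1},
&&x_{3,1}=v^{2\theta}x_{3,2}=v^{\theta}x_{2,1}.
\end{align*}
Let $\Omega_{\uk}$ be the space of rational functions $F$ of the $x_r$ such that:
\begin{enumerate}[leftmargin=*]
\item $F$ is symmetric in each even color and skew-symmetric in each odd color;
\item $F=f/\prod(x_r-x_s)$ with $f\in R$, where the product is over the pairs
$r<s$ of different colors with $d_{rs}\neq0$;
\item $f$ vanishes on every wheel.
\end{enumerate}
Put $\Omega=\bigoplus_{\uk}\Omega_{\uk}$. In case (II) this space is denoted by
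$\Omega'$ in \cite{FH19}.

Let $\omega_{ij}(z)=\frac{z-q_{ij}}{z-1}$, except that in case (I) the sign is
reversed for $i>j$. The shuffle product of two rational functions satisfying (1)
is defined as follows. Write $F$ in the first variables and $F'$ in the last
variables of each color. Multiply $FF'$ by $\omega_{ij}(x_r/x_s)$ for every
variable $x_r$ of $F$ and $x_s$ of $F'$, where $i,j$ are the colors of $r,s$. Then
$F\star F'$ is the average of the result over the permutations of each color, taken
with signs in the odd colors. This product is associative. That it preserves
$\Omega$ will also follow from Theorem \ref{main}.

We now express $U_{\uk}$ and $\Omega_{\uk}$ through $R$-modules. Let $I\subset R$
be the ideal of the union of the wheels. Let $M$ be the $R$-module generated by
symbols $[w]$, one for each ordering $w$ of $X$, subject to
\begin{gather}
\zeta_{sr}[\cdots rs\cdots]=\zeta_{rs}[\cdots sr\cdots],\label{M2}\\
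\sum_{\sigma\in\fS_3}\sgn(\sigma)\,[d_{r_{\sigma(1)}r_{\sigma(3)}}]_v\,
[\cdots r_{\sigma(1)}r_{\sigma(2)}r_{\sigma(3)}\cdots]=0,\label{M3}
\end{gather}
where the colors of $r_1,r_2,r_3$ form a Serre triple. The group $G$ acts on $M$ by
$g(f[w])=g(f)[gw]$.

\begin{Lem}\label{psi}
There is an equivariant $R$-linear map $\psi\colon M\to I$ which sends
$[w]=[r_1\cdots r_n]$ to $\zeta_w=\prod_{i<j}\zeta_{r_ir_j}$.
\end{Lem}

\begin{proof}
For any three letters $r,s,u$, the product $\zeta_w$ contains one of
$\zeta_{rs},\zeta_{su},\zeta_{ur}$. Hence $\zeta_w\in I$. The $\zeta_w$ clearly
satisfy \eqref{M2}. In \eqref{M3}, the factors involving other letters are common
to all six terms. So we may assume that there are just three letters, which we name
$1,2,3$ regardless of their colors. Since $q_{12}q_{13}q_{23}=1$,
\begin{multline*}
\zeta_{12}\zeta_{13}\zeta_{23}=x_1^2x_2-x_2x_3^2-q_{23}x_1^2x_3+q_{23}^{-1}x_2^2x_3\\
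+q_{12}^{-1}x_1x_3^2-q_{12}x_1x_2^2+(q_{13}^{-1}-q_{13})x_1x_2x_3.
\end{multline*}
In the sum \eqref{M3}, the monomial $x_1x_2x_3$ cancels between each ordering and
its reverse. The coefficient of $x_1^2x_2$, multiplied by $v-v^{-1}$, is
\[
2(q_{13}^{-1}-q_{13})+(q_{12}^{-1}-q_{12})(q_{23}^{-1}+q_{23})
+(q_{23}^{-1}-q_{23})(q_{12}^{-1}+q_{12})=0.
\]
The other coefficients vanish by renaming the letters.
\end{proof}

\begin{Lem}\label{dictionary}
There are linear isomorphisms $U_{\uk}\cong M^{\sk}$ and
$\Omega_{\uk}\cong I^{\sk}$ under which $\psi$ sends
$e_{i_1,m_1}\cdots e_{i_n,m_n}$ to
$x_{i_1,1}^{m_1}\star\dots\star x_{i_n,1}^{m_n}$.
\end{Lem}

\begin{proof}
For an ordering $w=r_1\cdots r_n$ with colors $i_1,\dots,i_n$, write
$x^m=x_{r_1}^{m_1}\cdots x_{r_n}^{m_n}$. Let $\epsilon(w)$ be the product of the
$\kappa_{rs}$ over the pairs $r<s$ which $w$ lists in the opposite order. Then
$\epsilon(gw)=\sgn(g)\epsilon(w)$ for $g\in G$, and exchanging two consecutive
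letters $r,s$ multiplies $\epsilon(w)$ by $\kappa_{rs}$. Consider the linear map
\[
x^m[w]\longmapsto\epsilon(w)\,e_{i_1,m_1}\cdots e_{i_n,m_n}
\]
from the free module $\bigoplus_wR[w]$ to the free algebra on the $e_{i,k}$. The
group $G$ permutes the elements $x^m[w]$ freely, and its orbits correspond to the
monomials of degree $\uk$ in the $e_{i,k}$. So the map factors through $\ASym$ and
identifies $(\bigoplus_wR[w])^{\sk}$ with the degree $\uk$ part of the free
algebra. Up to sign, the images of the monomial multiples of \eqref{M2} and
\eqref{M3} are exactly the coefficients of \eqref{quad} and \eqref{serre},
multiplied on both sides by monomials in the generators. Hence
$M^{\sk}\cong U_{\uk}$.

Next let $\Delta=\prod(x_r-x_s)$, taken over all $r<s$ with $d_{rs}\neq0$. It is
the denominator in (2) times the Vandermonde determinants of the even colors, and
it does not vanish identically on any wheel. Therefore $F\mapsto\Delta F$ is a
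bijection $\Omega_{\uk}\to I^{\sk}$. If $w$ lists the letters of each color in
increasing order, then comparing the factors pair by pair gives
$\Delta\prod_{j<l}\omega_{i_ji_l}(x_{r_j}/x_{r_l})=\epsilon(w)\zeta_w$. Since
$\Delta$ is skew-symmetric in the even colors and symmetric in the odd ones,
\[
\Delta\cdot(x_{i_1,1}^{m_1}\star\dots\star x_{i_n,1}^{m_n})
=\epsilon(w)\ASym(x^m\zeta_w)=\psi\big(\epsilon(w)\ASym(x^m[w])\big).
\]
The argument of $\psi$ corresponds to $e_{i_1,m_1}\cdots e_{i_n,m_n}$.
\end{proof}

\subsection{Quivers for all Dynkin diagrams of $\mathfrak{D}(2,1;\theta)$}

The \emph{spectral quiver} $Q$ has vertex set $\{1,2,3\}\times\BC^\times$, and an
arrow
\[
(i,x)\to(j,q_{ij}x)\qquad\text{whenever }d_{ij}\neq0.
\]
These $q_{ij}$ are not roots of unity. So $Q$ has no loops, no oriented $2$-cycles,
and no triangles of a single color. The colors of any triangle therefore form a
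Serre triple. Conversely, the colors $i,j$ of an arrow extend to a unique Serre
triple $(i,j,k)$, and $q_{ij}q_{jk}q_{ki}=1$. Hence every arrow lies in exactly one
triangle.

\begin{Lem}\label{admissible}
The spectral quiver is admissible.
\end{Lem}

\begin{proof}
The quotient of $\BC^\times$ by the roots of unity is a vector space over $\BQ$.
So by \eqref{generic} there is a homomorphism $h\colon\BC^\times\to\BQ$ which is
nonzero on each of $v,v^\theta,v^{\theta+1}$. We call $h(x)$ the \emph{height} of
the vertex $(i,x)$. In the orders below, ties are broken arbitrarily.

\emph{Case {\rm(I)}, and case {\rm(II)} with $h(v)h(v^\theta)>0$.} Replacing $h$ by
$-h$ if necessary, we arrange the following. In case (I), exactly one of the
numbers $h(q_{12}),h(q_{13}),h(q_{23})$, whose sum is zero, is negative. In case
(II), $h(v)>0$, so that the descending arrows are those joining equal colors.

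Now each triangle has exactly one descending arrow, which we name $b_t\to c_t$. At
most one descending arrow enters a given vertex and at most one leaves it, so (A1)
holds. The heights of $c_t,a_t,b_t$ increase in this order, so (A3) holds with a
lowest vertex of $V$. All the $a_t$ have the same color, which no apex has, so
$a_t^-=a_t^+$. Order the slots $\xi^-$ by increasing height. After all of them put
the slots $c^+$ of the apexes, by decreasing height. Then (A2) holds.

\emph{Case {\rm(II)} with $h(v)h(v^\theta)<0$.} Here
$h(q_{12})+h(q_{23})=h(v^{\theta+1})\neq0$. Changing the sign of $h$ and exchanging
the roles of the colors $1$ and $3$ if necessary, we may assume that
$h(q_{12})=\alpha$ and $h(q_{23})=-\beta$ with $\alpha>\beta>0$. Choose $\gamma$ with
$\beta<\gamma<\alpha$. Mark the two triangles through $(2,x)$ by
\[
(c,a,b)=\big((1,q_{12}^{-1}x),(2,x),(1,q_{12}x)\big),\qquad
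(c,a,b)=\big((2,x),(3,q_{23}x),(3,q_{23}^{-1}x)\big).
\]
Then (A1) holds. Give the slots $(1,x)^-$ and $(3,x)^-=(3,x)^+$ the value $h(x)$,
give $(2,x)^\pm$ the value $h(x)\pm\gamma$, and order these slots by increasing
value. After all of them put the slots $(1,x)^+$, by decreasing height. Then (A2)
follows from $-\alpha<-\gamma<\gamma<\alpha$ for the first triangle, and from
$-\gamma<-\beta<\beta<\gamma$ for the second. For (A3), take a lowest vertex among
those of the smallest color occurring in $V$.
\end{proof}

\subsection{Isomorphism between $\dto$ and $\Omega$}

\begin{Thm}[Feigin--Hu]\label{main}
Assume \eqref{generic}. In both cases {\rm(I)} and {\rm(II)}, the assignment
$e_{i,k}\mapsto x_{i,1}^k$ extends to an isomorphism of $\BC$-algebras
$\dto\xrightarrow{\sim}\Omega$.
\end{Thm}

\begin{proof}
By Lemma \ref{dictionary}, we must show that $\psi\colon M^{\sk}\to I^{\sk}$ is
bijective for every $\uk$. This is a map of finitely generated modules over the
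Noetherian ring $R^G$. So it suffices to prove bijectivity after completing at each
maximal ideal of $R^G$, that is, at each orbit $Gp\subset(\BC^\times)^X$.

By the Chinese remainder theorem, the completion of $M$ at this orbit is the direct
sum of its completions $\widehat M_{p'}$ at the points $p'\in Gp$. The group $G$
permutes the summands transitively. Hence a skew-symmetric vector is determined by
its component in $\widehat M_p$, and this component can be any vector which is
skew-symmetric under the stabilizer $W$ of $p$. The same holds for $I$. It remains
to show that $\widehat M_p^{\,\sk}\to\widehat I_p^{\,\sk}$ is bijective, where
skew-symmetry now refers to $W$.

For a letter $r$ of color $i$, put $\bar r=(i,p_r)\in Q$ and $y_r=x_r/p_r-1$. Then
$W$ and $\widehat R_p=\hP$ are as in Subsection \ref{N}. If $\bar s\to\bar r$, then
$\zeta_{rs}=p_r(y_r-y_s)$. Otherwise $\zeta_{rs}$ does not vanish at $p$. In both
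cases $\zeta_{rs}/\ell_{rs}$ is a unit of $\hP$. Therefore the elements
\[
\la w\ra=\frac{\ell_w}{\zeta_w}\,[w]
\]
generate $N=\widehat M_p$, and $g\la w\ra=\la gw\ra$ for $g\in W$. Relation
\eqref{M2} becomes (N1). Relation \eqref{M3} gives (N2), since its six coefficients
are nonzero constants. Lemma \ref{psi} gives (N3).

Finally, the wheels through $p$ correspond to the triples of letters lying over
the three vertices of a triangle, and their equations are $y_r=y_s=y_u$. As
completion commutes with finite intersections of ideals, $\widehat I_p=J\hP$. The
claim now follows from Lemma \ref{admissible} and Theorem \ref{local}.
\end{proof}

\begin{Rk}\rm
The proof does not require $v$ and $v^\theta$ to be multiplicatively independent.
In particular, no multiplicities have to be counted at values such as $\theta=1$,
where some of the linear factors in the specialization formulas of \cite{FH19}
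coincide.
\end{Rk}

\begin{thebibliography}{CMSS25}

\bibitem[BK09]{BK09} J.~Brundan, A.~Kleshchev, \emph{Blocks of cyclotomic Hecke
algebras and Khovanov--Lauda algebras}, Invent. Math. 178 (2009), 451--484.

\bibitem[CSX26]{CSX26} H.~Chen, Y.~Su, Y.~Xu, \emph{Jantzen filtrations and local
Lefschetz theory for quantum loop algebras}, arXiv:2612.41021.

\bibitem[CMSS25]{CMSS25} A.~Conner, M.~Micha\l{}ek, M.~Schindler, B.~Szendr\H{o}i,
\emph{Polynomial systems admitting a simultaneous solution}, J. Algebra 667 (2025),
412--424.

\bibitem[Enr00]{Enr00} B.~Enriquez, \emph{On correlation functions of Drinfeld
currents and shuffle algebras}, Transform. Groups 5 (2000), 111--120.

\bibitem[FH19]{FH19} B.~Feigin, Y.~Hu, \emph{Shuffle algebra realization of quantum
affine superalgebra $U_v(\widehat{\mathfrak D}(2,1;\theta))$}, arXiv:1909.12575.

\bibitem[FO01]{FO01} B.~Feigin, A.~Odesskii, \emph{Quantized moduli spaces of the
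bundles on the elliptic curve and their applications}, NATO Sci. Ser. II Math.
Phys. Chem. 35 (2001), 123--137.

\bibitem[HSTY08]{HSTY08} I.~Heckenberger, F.~Spill, A.~Torrielli, H.~Yamane,
\emph{Drinfeld second realization of the quantum affine superalgebras of
$D^{(1)}(2,1;x)$ via the Weyl groupoid}, RIMS K\^oky\^uroku Bessatsu B8 (2008),
171--216.

\bibitem[Neg22]{Neg22} A.~Negu\c{t}, \emph{Quantum loop groups for arbitrary
quivers}, arXiv:2209.09089.

\bibitem[NT24]{NT24} A.~Negu\c{t}, A.~Tsymbaliuk, \emph{Quantum loop groups and
shuffle algebras via Lyndon words}, Adv. Math. 439 (2024).

\bibitem[NT26]{NT26} A.~Negu\c{t}, A.~Tsymbaliuk, \emph{Scary wheels (and super
shrubs)}, arXiv:2609.00726.

\bibitem[Tsy18]{Tsy18} A.~Tsymbaliuk, \emph{PBWD bases and shuffle algebra
realizations for $U_v(L\mathfrak{sl}_n)$, $U_{v_1,v_2}(L\mathfrak{sl}_n)$,
$U_v(L\mathfrak{sl}(m|n))$ and their integral forms}, Selecta Math. 27 (2021).

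\bibitem[Tsy19]{Tsy19} A.~Tsymbaliuk, \emph{Shuffle algebra realizations of type $A$
super Yangians and quantum affine superalgebras for all Cartan data},
arXiv:1909.13732.

\end{thebibliography}

\end{document}
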